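\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Mart}{\mathcal{M}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\interior}{int}
\numberwithin{equation}{section}

\begin{document}

\title{Existence of $q$-Bass martingales in $\RR^d$:\\ the exact class of initial marginals}
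\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the real line, every irreducible pair of marginals is connected by a $q$-Bass martingale, whatever the absolutely continuous reference measure $q$. We determine the initial marginals for which this remains true in dimension $d\ge2$. They are exactly the compactly supported measures that give positive mass to each of their supporting hyperplanes, a class that contains all finitely supported measures. For these, the $q$-Bass martingale is also unique. For any other initial marginal, and any $q$ without a weak first moment, existence fails for some terminal marginal. In dimension one, we prove uniqueness without regularity assumptions. The proofs rely on cyclical monotonicity and on the geometry of an infinite chain of simplices.
\end{abstract}

\section{Introduction}

Bass \cite{Ba83} solved the Skorokhod embedding problem by means of the martingale generated by an increasing function of a Brownian motion at time one. If the Brownian motion starts from a random point, and the increasing function is replaced by the gradient of a convex function, the same recipe can match two prescribed marginals in $\RR^d$. The resulting Bass martingales describe the optimizer of the martingale Benamou--Brenier problem \cite{BBHK20} for irreducible marginals with finite second moments \cite{BBST23}, and moments of some order $p>1$ suffice for their existence \cite{HJLOP26}. Tschiderer \cite{Ts24} replaced the Gaussian increment by a general law $q$. He conjectured that such $q$-Bass martingales exist for irreducible marginals when $q$ is absolutely continuous and suitably integrable.

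In dimension one, no integrability is needed. Acciaio and Marini proved existence for every absolutely continuous $q$ and marginals with finite first moments, first for a finitely supported initial marginal \cite[Theorem~1.9]{AM26a} and then in general \cite[Theorem~1.1]{AM26b}. The results we know in higher dimension all impose moment conditions that make the underlying optimization problem finite. Ercan \cite[Section~17]{Er26} obtains existence under second moment assumptions. Marini \cite[Theorem~4.3]{Ma26} allows state-dependent reference measures with a first moment, for compactly supported marginals that are strictly irreducible in the sense recalled below. Beiglb\"ock, Hasenbichler and Pammer \cite{BHP26} showed that uniqueness can fail for $d\geq2$, even for Gaussian $q$ and compactly supported irreducible marginals.

In this article we ask for which initial marginals the moment-free theorem of \cite{AM26a} holds in $\RR^d$, and we give a complete answer.

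\paragraph{The $q$-Bass martingale.}
We use the definition of \cite{Ts24} without its moment requirements. The potential may take the value $+\infty$, as is already necessary on the line.

\begin{definition}[$q$-Bass martingale]\label{def:bass}
Let $\mu,\nu\in\Prob_1(\RR^d)$ and $q\in\Prob(\RR^d)$ with $q\ll\lambda$. A coupling $\pi\in\Mart(\mu,\nu)$ is a $q$-Bass martingale if there are $\alpha\in\Prob(\RR^d)$ and a lower semicontinuous convex function $v:\RR^d\to(-\infty,\infty]$, differentiable $\alpha\ast q$-a.e., such that $\pi$ is the law of
\begin{equation}\label{eq:bass}
M_0=(q\star\nabla v)(X),\qquad M_1=\nabla v(X+Q),
\end{equation}
where $X\sim\alpha$ and $Q\sim q$ are independent. We call $\alpha$ a Bass measure.
\end{definition}

Thus $M_0=\EE[M_1\mid X]$, and the convex conjugate $\psi=v^*$ satisfies
\begin{equation}\label{eq:subgrad}
(X+Q)\cdot(y-M_1)\le\psi(y)-\psi(M_1)\qquad\text{for all }y\in\RR^d,\text{ a.s.}
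\end{equation}
Subtracting an affine function from $\psi$ amounts to translating $X$.

\begin{remark}[On the monotonicity requirement]
For $d=1$, the definition in \cite{AM26a} also asks that $q\star\nabla v$ be strictly increasing $\alpha$-a.s. By Lemma~\ref{lem:injective}, the Bass measure can always be chosen so that $q\star\nabla v$ is injective $\alpha$-a.s. The two definitions therefore describe the same couplings.
\end{remark}

\paragraph{Irreducibility.}
Let $I_\nu$ be the relative interior of $\co(\supp\nu)$. Every convex set of full $\nu$-measure contains $I_\nu$. In particular, $\psi$ is finite on $I_\nu$. The following terminology is that of \cite{BBST23,BHP26}.

\begin{definition}[Irreducibility]
A pair $\mu,\nu\in\Prob_1(\RR^d)$ is irreducible if, for all Borel sets $A,B$ with $\mu(A)>0$ and $\nu(B)>0$, some $\pi\in\Mart(\mu,\nu)$ satisfies $\pi(A\times B)>0$. It is strictly irreducible if, in addition, $\supp\mu$ is a compact subset of $I_\nu$.
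\end{definition}

\subsection{Main contributions}

The condition that takes the place of finite support is the following.

\begin{definition}[Anchored measure]
A measure $\mu\in\Prob(\RR^d)$ is anchored if its support is compact and
\[
\mu\Bigl(\bigl\{x:\ u\cdot x=\max_{y\in\supp\mu}u\cdot y\bigr\}\Bigr)>0\qquad\text{for every }u\in\RR^d.
\]
\end{definition}

Finitely supported measures are anchored, and so is every measure on a polytope with an atom at each vertex. An atomless measure is never anchored, since every compact convex set has an exposed point. We say that $q$ has \emph{no weak first moment} if
\begin{equation}\label{eq:tail}
\limsup_{R\to\infty}\,R\,q(\{z:|z|>R\})=\infty .
\end{equation}
This is the case whenever $q$ lacks a moment of some order $r<1$.

\begin{theorem}[Characterization of the initial marginals]\label{thm:main}
Let $d\ge2$ and $\mu\in\Prob_1(\RR^d)$. The following are equivalent.
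\begin{enumerate}[label=(\roman*)]
\item The measure $\mu$ is anchored.
\item For every $q\ll\lambda$ and every $\nu\in\Prob_1(\RR^d)$ with $(\mu,\nu)$ irreducible, there is exactly one $q$-Bass martingale from $\mu$ to $\nu$.
\item There is some $q\ll\lambda$ satisfying \eqref{eq:tail} such that a $q$-Bass martingale from $\mu$ to $\nu$ exists for every $\nu\in\Prob_1(\RR^d)$ with $(\mu,\nu)$ irreducible.
\end{enumerate}
\end{theorem}

Hence the semidiscrete theorem of \cite{AM26a} holds in every dimension, together with uniqueness, whereas its extension in \cite{AM26b} fails in every dimension $d\ge2$. Theorem~\ref{thm:main} follows from two more precise statements.

\begin{theorem}[Existence and uniqueness without moment conditions]\label{thm:exist}
Let $d\ge1$, let $\mu,\nu\in\Prob_1(\RR^d)$ be strictly irreducible, and let $q\ll\lambda$. Then there is exactly one $q$-Bass martingale from $\mu$ to $\nu$. If $I_\nu$ is open, every Bass measure has compact support. If moreover $\supp q=\RR^d$, the Bass measure is unique up to translation.
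\end{theorem}

\begin{theorem}[Non-existence]\label{thm:nonexist}
Let $d\ge2$, let $\mu\in\Prob_1(\RR^d)$ be not anchored, and let $q\ll\lambda$ satisfy \eqref{eq:tail}. Then there is $\nu\in\Prob_1(\RR^d)$ such that $(\mu,\nu)$ is irreducible and no $q$-Bass martingale from $\mu$ to $\nu$ exists. If $\mu$ has compact support, $\nu$ can be chosen with compact support.
\end{theorem}

In particular, the integrability proviso in Tschiderer's conjecture cannot be dropped, even for compactly supported marginals in the plane. By \cite{BBST23,Er26}, the compactly supported counterexamples require some condition on the tails of $q$. We do not claim that \eqref{eq:tail} is the weakest such condition. For one fixed light-tailed $q$, such as the Gaussian, we prove only that being anchored is sufficient.

On the line, uniqueness is proved in \cite[Theorem~1.12]{AM26a} and \cite[Theorem~1.2]{AM26b} for compactly supported $\mu$, under conditions on the densities, supports and moments of $\nu$ and $q$. Our last result removes all of them except one, which is necessary.

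\begin{theorem}[Uniqueness on the line]\label{thm:line}
Let $d=1$ and $q\ll\lambda$.
\begin{enumerate}[label=(\roman*)]
\item For all $\mu,\nu\in\Prob_1(\RR)$, there is at most one $q$-Bass martingale from $\mu$ to $\nu$.
\item The Bass measure is unique up to translation, for every irreducible pair in which $\nu$ is not a Dirac measure, if and only if $\supp q$ is an interval.
\end{enumerate}
\end{theorem}

Section~\ref{sec:atomic} treats finitely supported $\mu$. Theorems~\ref{thm:exist} and~\ref{thm:line} are proved in Section~\ref{sec:exist}, and Theorems~\ref{thm:nonexist} and~\ref{thm:main} in Section~\ref{sec:nonexist}.

\paragraph{Notations.}
The set of probability measures on $\RR^d$ is $\Prob(\RR^d)$, and $\Prob_1(\RR^d)$ consists of those with a finite first moment. Lebesgue measure is $\lambda$, and $\Mart(\mu,\nu)$ is the set of martingale couplings of $\mu$ and $\nu$. We put $(q\star T)(x)=\int T(x+z)\,q(dz)$, write $\co$ for the convex hull, and write $\EE[Y;A]$ for $\EE[Y\one_A]$.

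A pair $(U,V)$ of random vectors is \emph{cyclically monotone} if the support of its law is a cyclically monotone set. This property is symmetric in $U$ and $V$, and it is preserved when $U$ is multiplied by a positive constant. We use three classical facts, none of which needs moments.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The pair $(U,V)$ is cyclically monotone if and only if $V\in\partial v(U)$ a.s.\ for some proper lower semicontinuous convex $v$. If the law of $U$ is absolutely continuous, this reads $V=\nabla v(U)$ a.s.\ \cite[Theorems~24.8 and~25.5]{Ro70}.
\item\label{F2} A limit in law of cyclically monotone pairs is cyclically monotone \cite{Mc95}.
\item\label{F3} If $\rho,\nu\in\Prob(\RR^d)$ and $\rho\ll\lambda$, exactly one coupling of $\rho$ and $\nu$ is cyclically monotone \cite{Mc95}.
\end{enumerate}

\section{The $n$-atomic $q$-Bass maps in $\RR^d$}\label{sec:atomic}

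As in \cite{AM26a}, the semidiscrete problem reduces to a finite-dimensional equation. Quantile functions are not available in $\RR^d$, and we solve this equation by Brouwer's theorem instead.

\begin{remark}[Reduction to open $I_\nu$]\label{rmk:reduction}
After a translation of both marginals, the affine hull of $\supp\nu$ is a linear subspace $L$. The case $L=\{0\}$ is trivial. Otherwise, let $P$ be the orthogonal projection onto $L$, so that $P_\#q$ is absolutely continuous on $L$. For $M_1\in L$, the pair $(X+Q,M_1)$ is cyclically monotone if and only if $(PX+PQ,M_1)$ is. By \ref{F1}, the $q$-Bass martingales from $\mu$ to $\nu$ are then the $P_\#q$-Bass martingales in $L$. It therefore suffices to prove Theorem~\ref{thm:exist} when $I_\nu$ is open.
\end{remark}

Throughout this section, $(\mu,\nu)$ is strictly irreducible and $I_\nu$ is open. Irreducibility enters the existence proof through the next lemma.

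\begin{lemma}\label{lem:rigid}
Let $M_0\sim\mu$, $M_1\sim\nu$, and let $\zeta$ be a bounded random vector such that $(\zeta,M_1)$ is cyclically monotone and $\EE[\zeta\cdot(M_1-M_0)]\le0$. Then $\zeta$ is a.s.\ constant.
\end{lemma}

\begin{proof}
By \ref{F1}, $\zeta\in\partial\varphi(M_1)$ a.s.\ for a convex function $\varphi$. Replacing $\varphi$ by the supremum of its affine minorants of slope at most $\|\zeta\|_\infty$, we may take $\varphi$ Lipschitz. Take expectations in
\[
\varphi(M_0)\ge\varphi(M_1)+\zeta\cdot(M_0-M_1).
\]
Since $\int\varphi\,d\mu\le\int\varphi\,d\nu$ by Jensen's inequality, these two integrals are equal and the displayed inequality is a.s.\ an equality. Hence $\zeta\in\partial\varphi(M_0)$ a.s., and it remains to show that $\varphi$ is affine on $I_\nu$.

Let $g$ be a Borel selection of $\partial\varphi$, and set $D(x,y)=\varphi(y)-\varphi(x)-g(x)\cdot(y-x)\ge0$. Then $\int D\,d\pi=0$ for every $\pi\in\Mart(\mu,\nu)$. Pick $(x_0,g_0)$ in the support of the law of $(M_0,g(M_0))$, and let $\ell(y)=\varphi(x_0)+g_0\cdot(y-x_0)$, so that $\ell\le\varphi$. Suppose that $\varphi(y_0)>\ell(y_0)$ for some $y_0\in\supp\nu$. Then $D>0$ on $A\times B$, where $A$ is the set of $x$ with $(x,g(x))$ close to $(x_0,g_0)$, and $B$ is a small ball around $y_0$. This contradicts irreducibility. So $\varphi=\ell$ on $\supp\nu$, and by convexity on $\co(\supp\nu)$.
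\end{proof}

\begin{definition}[$n$-atomic $q$-Bass map]
Let $p_1,\dots,p_n>0$ have sum one. For $y\in(\RR^d)^n$, let $T_y$ be the gradient of a convex function that pushes $(\sum_ip_i\delta_{y_i})\ast q$ forward to $\nu$. The $n$-atomic $q$-Bass map $\Phi:(\RR^d)^n\to(\RR^d)^n$ is given by $\Phi_i(y)=(q\star T_y)(y_i)$.
\end{definition}

This map is well defined by \ref{F1} and \ref{F3}, because $\nu\in\Prob_1(\RR^d)$.

\begin{proposition}\label{prop:atomic}
If $\mu=\sum_{i=1}^np_i\delta_{x_i}$, then $\Phi(y)=x:=(x_1,\dots,x_n)$ has a solution. Consequently, a $q$-Bass martingale from $\mu$ to $\nu$ exists.
\end{proposition}

\begin{proof}
Let $J$ be a random index with law $(p_i)$, independent of $Q\sim q$. Put $M^y=T_y(y_J+Q)$, so that $\Phi_i(y)=\EE[M^y\mid J=i]$. All the variables $M^y$ have law $\nu$, so they are tight and uniformly integrable. Suppose that $y^m\to y$. By \ref{F2} and \ref{F3}, every limit in law $(J,Q,M)$ of $(J,Q,M^{y^m})$ satisfies $M=T_y(y_J+Q)$. Hence $\Phi$ is continuous.

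Equip $H=\{y:\sum_ip_iy_i=0\}$ with the inner product $\langle y,y'\rangle=\sum_ip_i\,y_i\cdot y_i'$. Since $\mu$ and $\nu$ have the same mean, $\Phi-x$ maps $H$ into $H$. We claim that
\[
\langle y,\Phi(y)-x\rangle=\EE[y_J\cdot(M^y-x_J)]>0
\]
for all $y\in H$ of large norm. If not, this fails along a sequence with $\|y^m\|\to\infty$ and $y^m/\|y^m\|\to u\in H\setminus\{0\}$. The pairs $((y^m_J+Q)/\|y^m\|,M^{y^m})$ are cyclically monotone. A limit in law gives $M\sim\nu$ such that $(u_J,M)$ is cyclically monotone and $\EE[u_J\cdot(M-x_J)]\le0$. By Lemma~\ref{lem:rigid}, all the $u_i$ coincide. This forces $u=0$, a contradiction.

The continuous vector field $\Phi-x$ thus points outwards on a large sphere in $H$. By Brouwer's theorem it has a zero $y$, and $\sum_ip_i\delta_{y_i}$ is a Bass measure.
\end{proof}

\section{Existence and uniqueness of the $q$-Bass martingale}\label{sec:exist}

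We pass to general $\mu$ by discretization, as is done on the line in \cite{AM26b}. The idea that irreducibility keeps normalized potentials bounded goes back to \cite{BBST23}, where it rests on the finiteness of the dual value. That value may be infinite here, so we work with convergence in law.

\begin{proposition}\label{prop:exist}
If $(\mu,\nu)$ is strictly irreducible, $I_\nu$ is open and $q\ll\lambda$, then a $q$-Bass martingale from $\mu$ to $\nu$ exists.
\end{proposition}

\begin{proof}
Choose $r>0$ such that the closed $r$-neighbourhood $K$ of $\co(\supp\mu)$ lies in $I_\nu$, and fix $x_0\in K$. Take finite Borel partitions of $\supp\mu$ with mesh tending to zero. Let $\mu_n$ be obtained by moving the mass of each cell of the $n$-th partition to its barycentre. Applying this operation to the first coordinate maps $\Mart(\mu,\nu)$ into $\Mart(\mu_n,\nu)$, so $(\mu_n,\nu)$ is strictly irreducible. Proposition~\ref{prop:atomic} provides $X^n,M_0^n,M_1^n,\psi_n$ as in \eqref{eq:bass} and \eqref{eq:subgrad}. Normalize so that $\psi_n\ge0=\psi_n(x_0)$, and set
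\[
L_n=\max\bigl(1,\max_K\psi_n\bigr),\qquad \zeta_n=X^n/L_n .
\]
By \eqref{eq:subgrad},
\begin{gather}
(\zeta_n+Q/L_n)\cdot(y-M_1^n)\le1\qquad\text{for all }y\in K,\label{eq:onK}\\
0\le\psi_n(M_1^n)/L_n\le(\zeta_n+Q/L_n)\cdot(M_1^n-x_0).\label{eq:atx0}
\end{gather}

\noindent\emph{Step 1: $(\zeta_n)$ is tight.}
On $\{|\zeta_n|>R\}$, put $e_n=\zeta_n/|\zeta_n|$ and take $y=M_0^n+re_n$ in \eqref{eq:onK}. With $W_n=r+|M_0^n-M_1^n|$, we get
\[
r+e_n\cdot(M_0^n-M_1^n)\le 1/R+\min(1,|Q|/R)\,W_n ,
\]
where we also used that the left-hand side is at most $W_n$. Since $\EE[M_1^n\mid X^n]=M_0^n$, integration gives
\[
r\,\PP(|\zeta_n|>R)\le1/R+\EE[\min(1,|Q|/R)\,W_n].
\]
The $W_n$ are uniformly integrable, so the right-hand side tends to $0$ as $R\to\infty$, uniformly in $n$.

Along a subsequence, $1/L_n\to\kappa\in[0,1]$ and $(M_0^n,\zeta_n,Q,M_1^n)\to(M_0,\zeta,Q,M_1)$ in law. In the limit, $M_0\sim\mu$, $M_1\sim\nu$, the variable $Q$ is independent of $(M_0,\zeta)$, and $\EE[M_1\mid M_0,\zeta]=M_0$. By \ref{F2}, the pair $(\zeta+\kappa Q,M_1)$ is cyclically monotone.

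\medskip
\noindent\emph{Step 2: $\kappa>0$.}
Suppose that $\kappa=0$. By \eqref{eq:onK}, a.s.\ we have $\zeta\cdot(y-M_1)\le1$ for all $y\in K$. On $\{\zeta\neq0\}$, choose $y=M_0+r\zeta/|\zeta|$ and condition on $(M_0,\zeta)$. This yields $|\zeta|\le1/r$. By Lemma~\ref{lem:rigid}, $\zeta$ is constant. By \eqref{eq:atx0}, $\zeta\cdot(y-x_0)\ge0$ for all $y\in\supp\nu$, and so $\zeta=0$, because $x_0$ lies in the open set $I_\nu$.

Now \eqref{eq:atx0} shows that $\psi_n/L_n\to0$ in $\nu$-measure, hence $\nu$-a.e.\ along a subsequence. The set on which this subsequence tends to $0$ is convex, so it contains $I_\nu$. As $K$ lies in the convex hull of finitely many points of $I_\nu$, we obtain $\max_K\psi_n/L_n\to0$. But this ratio equals $1$ for large $n$, a contradiction.

\medskip
\noindent\emph{Step 3: conclusion.}
Put $X=\zeta/\kappa$. By \ref{F1}, $M_1=\nabla v(X+Q)$ for a convex function $v$, and then $M_0=\EE[M_1\mid M_0,X]=(q\star\nabla v)(X)$.
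\end{proof}

\begin{lemma}\label{lem:bounded}
Under the assumptions of Proposition~\ref{prop:exist}, every Bass measure has compact support.
\end{lemma}

\begin{proof}
Keep $r$ and $K$ as above, and write $S=q\star\nabla v$. Let $G$ be the set of $x$ such that $\nabla v(x+Q)$ exists a.s., is integrable, and has mean $S(x)\in\supp\mu$. Then $\alpha(G)=1$. Fix $x_0\in G$ and put $Y=\nabla v(x_0+Q)$. Choose $R$ so large that $E=\{|Q|\le R,\ v(x_0+Q)\le R\}$ satisfies $\EE[|Y-y|;E^c]\le r/2$ for all $y\in K$.

Let $x\in G$ with $u=x-x_0\ne0$, and put $y=S(x)+ru/|u|\in K$. By convexity,
\[
u\cdot\nabla v(x+Q)\ \ge\ v(x+Q)-v(x_0+Q)\ \ge\ u\cdot Y .
\]
On $E$, the middle term is also at least $(x+Q)\cdot y-\psi(y)-R\ge u\cdot y-C$, where $C\ge0$ does not depend on $x$. Taking expectations,
\[
u\cdot S(x)\ \ge\ u\cdot y+u\cdot\EE[Y-y;E^c]-C\ \ge\ u\cdot S(x)+r|u|/2-C .
\]
Hence $|u|\le2C/r$.
\end{proof}

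To compare two representations $(\alpha,v)$ and $(\widetilde\alpha,\widetilde v)$ with the same marginals $\mu,\nu$, we realize them on one probability space with the same $M_0$. We take $X$ and $\widetilde X$ conditionally independent given $M_0$, and we use a single $Q$ independent of $(X,\widetilde X)$. Then
\begin{equation}\label{eq:glue}
\EE[M_1-\widetilde M_1\mid X,\widetilde X]=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Remark~\ref{rmk:reduction}, Proposition~\ref{prop:exist} and Lemma~\ref{lem:bounded}, only the uniqueness claims remain, and we may assume that $X$ and $\widetilde X$ are bounded. By \eqref{eq:subgrad}, the variables
\begin{align*}
D&=\psi(\widetilde M_1)-\psi(M_1)-(X+Q)\cdot(\widetilde M_1-M_1),\\
\widetilde D&=\widetilde\psi(M_1)-\widetilde\psi(\widetilde M_1)-(\widetilde X+Q)\cdot(M_1-\widetilde M_1)
\end{align*}
are non-negative. The function $g=\psi-\widetilde\psi$ is finite $\nu$-a.e., and the terms containing $Q$ cancel in the sum:
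\[
D+\widetilde D=W+(X-\widetilde X)\cdot(M_1-\widetilde M_1),\qquad W=g(\widetilde M_1)-g(M_1).
\]
The scalar product is integrable, and it has mean zero by \eqref{eq:glue}. In particular, $W^-$ is integrable. We now use a standard device, which also appears in \cite[Section~2]{Ma26}. Truncating $g$ at $\pm N$ gives variables $W_N\ge-W^-$ that have mean zero and converge to $W$. Fatou's lemma yields $\EE[W]\le0$. Therefore $D=0$ a.s., which means that $\widetilde M_1\in\partial v(X+Q)=\{M_1\}$. The two couplings coincide.

Suppose that $\supp q=\RR^d$, so that $v$ and $\widetilde v$ are finite everywhere. For almost every value $(x,\widetilde x)$ of $(X,\widetilde X)$, the gradients of $v(x+\cdot)$ and $\widetilde v(\widetilde x+\cdot)$ agree on a dense set. The gradient of a convex function is continuous on the set where it exists, so they agree $\lambda$-a.e. Thus $v(\cdot+x-\widetilde x)-\widetilde v$ is constant. If $u$ is the difference of two such vectors $x-\widetilde x$, then $v(\cdot+u)-v$ equals a constant $b$. By convexity, $u\cdot\nabla v=b$ wherever $\nabla v$ exists. Since $I_\nu$ is open, $u=0$. So $X-\widetilde X$ is a.s.\ constant.
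\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
(i) We may assume that $\nu$ is not a Dirac measure. Put $\Delta=X-\widetilde X$. For $y\in I_\nu$, monotonicity of the gradients gives real numbers $a_y,\widetilde a_y$ such that, up to null sets,
\[
\{M_1>y\}=\{X+Q>a_y\},\qquad\{\widetilde M_1>y\}=\{\widetilde X+Q>\widetilde a_y\}.
\]
Let $c_y=a_y-\widetilde a_y$ and $D_y=\one_{\{M_1>y\}}-\one_{\{\widetilde M_1>y\}}$. Then $\EE[D_y]=0$. Moreover, $D_y=1$ implies $\Delta>c_y$, and $D_y=-1$ implies $\Delta<c_y$. Hence
\[
\EE[D_y\arctan\Delta]=\EE[D_y(\arctan\Delta-\arctan c_y)]\ge0,
\]
with equality only if $D_y=0$ a.s. By Fubini's theorem, the integral of the left-hand side over $y\in I_\nu$ is $\EE[(M_1-\widetilde M_1)\arctan\Delta]$, which vanishes by \eqref{eq:glue}. Thus $M_1=\widetilde M_1$ a.s.

(ii) Let $\supp q$ be an interval, and let $(\mu,\nu)$ be as in the statement. Mass at an endpoint of $I_\nu$ cannot move under a martingale coupling, so $\mu(I_\nu)=1$. Let $J(x)$ be the open interval between the essential infimum and supremum of $\nabla v(x+Q)$. Then
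\begin{equation}\label{eq:straddle}
\PP(y\in J(X))>0\qquad\text{for every }y\in I_\nu .
\end{equation}
Indeed, otherwise $|\cdot-y|$ has the same integral under $\mu$ and $\nu$. No martingale coupling then charges $(-\infty,y]\times(y,\infty)$ or $[y,\infty)\times(-\infty,y)$, contrary to irreducibility. Furthermore, $J(X)\ne\emptyset$ a.s. For if $\nabla v(x+Q)$ is a.s.\ equal to some $y\in I_\nu$, monotonicity shows that no interval $J(x')$ contains $y$, which contradicts \eqref{eq:straddle}.

By (i), the distribution function of $q$ satisfies $F_q(a_y-X)=F_q(\widetilde a_y-\widetilde X)$ a.s. On $\{y\in J(X)\}$ this value lies in $(0,1)$, so $\Delta=c_y$ a.s.\ on that event. By \eqref{eq:straddle}, each $y\in I_\nu$ has a neighbourhood that lies in $J(X)$ with positive probability. So $y\mapsto c_y$ is locally constant, hence constant. Since $J(X)$ a.s.\ contains a rational point of $I_\nu$, the variable $\Delta$ is a.s.\ constant.

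Conversely, suppose that $\supp q$ has a gap, and take $v(x)=x^+$. The continuous function $S(x)=q((-x,\infty))$ is equal to some $s\in(0,1)$ on an open interval $J$. Fix $x'$ with $S(x')\in(0,1)\setminus\{s\}$. The measures $\frac12(\delta_x+\delta_{x'})$, $x\in J$, are Bass measures for one and the same irreducible pair, with $\supp\nu=\{0,1\}$. No two of them are translates of each other.
\end{proof}

\section{Non-existence for initial marginals that are not anchored}\label{sec:nonexist}

In this section, $d$, $\mu$ and $q$ are as in Theorem~\ref{thm:nonexist}.

\paragraph{Idea of the proof of Theorem~\ref{thm:nonexist}.}
We place disjoint simplices $F_1,F_2,\dots$ of positive $\mu$-measure so that a vertex $w_k$ of $F_k$ lies between a vertex of $F_{k-2}$ and a vertex of $F_{k-1}$. We push $w_k$ a distance of order $\varepsilon_k$ into the convex hull of these two simplices, and we send the mass of each simplex to its vertices. A very small perturbation makes the pair irreducible.

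Convex test functions show that, under every martingale coupling, much of the mass of each simplex must use all of its vertices. A bound for the potential $\psi$ therefore passes from one simplex to the next, at the price of a factor of order $1/\varepsilon_k$. A value of $Q$ exceeding this bound carries mass across a barrier that martingale couplings can cross only with probability $O(\varepsilon_k)$. This is incompatible with \eqref{eq:tail}.

The construction is related in spirit to \cite{BHP26}, where an infinite planar configuration and a non-integrable convex function lead to non-uniqueness.

\subsection{A chain of simplices}

\begin{lemma}\label{lem:chain}
There are a set $I$ with $\mu(I)=1$, compact $d$-simplices $(F_k)_{k\ge1}$ and affine functions $(h_k)_{k\ge3}$ with the following properties. The set $I$ is an open simplex if $\supp\mu$ is compact, and $I=\RR^d$ otherwise.
\begin{enumerate}[label=(C\arabic*)]
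\item\label{C1} We have $\mu(\interior F_k)>0$ and $\mu(\partial F_k)=0$. All the $F_k$ lie in a convex set $W\subseteq I$ on which $|x|$ is bounded above by an affine function.
\item\label{C2} For every compact $K\subseteq I$, we have $h_k<0$ on $K$ for all large $k$.
\item\label{C3} The function $h_k$ vanishes at a vertex $a_k$ of $F_{k-2}$, a vertex $b_k$ of $F_{k-1}$ and a vertex $w_k$ of $F_k$. It is negative at all other vertices of $F_1,\dots,F_{k-1}$. For some $c_k>0$, it satisfies $h_k(x)\ge c_k(1+|x|)$ at all other vertices of $F_k,F_{k+1},\dots$
\item\label{C4} The point $w_k$ lies in the open segment $(a_k,b_k)$, and all the points $a_j,b_j,w_j$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Write points as $(z,z',s)\in\RR\times\RR^{d-2}\times\RR$, and let $B=[-2,2]^{d-1}\times(0,1]$.

\medskip
\noindent\emph{Step 1: a chart.}
If $\supp\mu$ is compact, it has a $\mu$-null supporting hyperplane. Choose coordinates in which $\mu(\{s>0\})=1$ and $0\in\supp\mu$. Let $\chi$ be the identity and $\tau=1$. Let $I\subseteq\{s>0\}$ be an open simplex containing $B$ and $\supp\mu\cap\{s>0\}$.

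If $\supp\mu$ is unbounded, choose coordinates in which it contains points $x_n$ with $|x_n|\to\infty$ and $x_n/|x_n|\to(0,0,1)$. Let $\chi(z,z',s)=(z,z',1)/s$, $\tau=s$ and $I=\RR^d$.

In both cases, $\chi$ is an involution of $\{s>0\}$ that maps segments onto segments. For affine $\bar h$, the function $\tau\cdot(\bar h\circ\chi)$ extends to an affine function on $\RR^d$. On the convex set $W=\chi(B)$ we have $1+|x|\le C\tau(x)$. Finally, $\chi(\supp\mu\cap\{s>0\})$ accumulates at $0$. Given a small $\sigma>0$, we can thus choose points $\bar x_k=(z_k,z_k',s_k)$ in this set with $|\bar x_k|<\sigma$ and $s_{k+1}<\sigma s_k$. Put $t_k=4s_k$.

\medskip
\noindent\emph{Step 2: the simplices.}
Set
\[
l_k(z)=t_k\bigl(1+(-1)^kz\bigr)+t_{k+1},\qquad\bar h_k=l_k(z)-s,\qquad \mathbf c=-\tfrac1d(1,\dots,1)\in\RR^{d-2}.
\]
Let $\bar a_k,\bar w_k,\bar b_k$ be the points $(z,\mathbf c,l_k(z))$ with $(-1)^kz=1,\frac12,\frac14$, respectively. Let $\bar F_k$ have the vertices
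\[
\bar w_k,\qquad\bar b_{k+1},\qquad\bar a_{k+2},\qquad \bar u_{k,i}=(0,\mathbf c+e_i,s_k)\quad(1\le i\le d-2),
\]
where $(e_i)$ is the standard basis of $\RR^{d-2}$. In the coordinates $((-1)^kz,z',s/t_k)$, these vertices are within $O(\sigma)$ of
\[
(\tfrac12,\mathbf c,\tfrac32),\qquad(-\tfrac14,\mathbf c,0),\qquad(1,\mathbf c,0),\qquad(0,\mathbf c+e_i,\tfrac14),
\]
and $\bar x_k$ is within $O(\sigma)$ of $(0,0,\frac14)$. The displayed points are affinely independent. Their barycentre with weights $\frac2d\cdot\frac16$, $\frac2d\cdot\frac{11}{15}$, $\frac2d\cdot\frac1{10}$, $\frac1d,\dots,\frac1d$ is $(0,0,\frac14)$. For $\sigma$ small, depending only on $d$, the set $\bar F_k$ is therefore a $d$-simplex in $B$ with $\bar x_k$ in its interior.

\medskip
\noindent\emph{Step 3: the signs.}
Say that $\bar a_j,\bar b_j,\bar w_j,\bar u_{j,i}$ have index $j$. Their last coordinates lie in $[t_j/4,3t_j]$, while $t_{k+1}\le l_k\le3t_k$ on $[-1,1]$. So $\bar h_k<0$ at the points of index $j<k$, and $\bar h_k\ge t_{k+1}/2$ at the points of index $j\ge k+2$. At index $k$, the function $\bar h_k$ vanishes at $\bar a_k,\bar b_k,\bar w_k$, and $\bar h_k(\bar u_{k,i})\ge3t_k/4$. At index $k+1$, we have $\bar h_k(\bar a_{k+1})=-t_{k+1}-t_{k+2}<0$, and $\bar a_{k+1}$ is a vertex of $\bar F_{k-1}$. The other points of index $k+1$ have $(-1)^kz\ge-\frac12$, so there $\bar h_k\ge t_k/2-3t_{k+1}\ge t_{k+1}/2$.

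Put $F_k=\chi(\bar F_k)$ and $h_k=\tau\cdot(\bar h_k\circ\chi)$. Then \ref{C3} and \ref{C4} hold. Locally uniformly, $h_k\to-s$ in the compact case and $h_k\to-1$ in the unbounded case, which gives \ref{C2}.

\medskip
\noindent\emph{Step 4: null boundaries.}
Only $\mu(\partial F_k)=0$ is missing. Move the $\bar F_k$ and the $\bar h_k$ by the map $(z,z',s)\mapsto(z+\omega_1,z'+\omega_2,(1+\omega_3)s)$, where $\omega\in\RR^d$ and $|\omega|<\sigma$. For small $\sigma$, all the properties obtained so far persist. A given point of $\{s>0\}$ lies on the boundary of a moved simplex only for a $\lambda$-null set of $\omega$. By Fubini's theorem, almost every $\omega$ gives $\mu(\partial F_k)=0$ for all $k$.
\end{proof}

By \ref{C2}--\ref{C4}, the simplices $F_k$, $k\geq 3$, are pairwise disjoint, and each compact subset of $I$ meets only finitely many of them. We write $D_k=\co(F_1\cup\dots\cup F_k)$. Using \ref{C2}, we fix compact convex sets $K_k\subseteq I$, $k\ge4$, possibly empty, such that $h_{k-1},h_k,h_{k+1}$ are negative on $K_k$ and each compact subset of $I$ lies in $K_k$ for all large $k$.

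\begin{definition}[Adapted family]
A family of convex Lipschitz functions on $\RR^d$ is adapted if each member is affine on each $F_j$ and, on every compact convex subset of $I$, all but finitely many members are affine.
\end{definition}

We will repeatedly use that a convex function lies below an affine function on a simplex as soon as it does so at the vertices.

\begin{lemma}\label{lem:expose}
There is an adapted family $(f_k)_{k\ge4}$ with $f_k=0$ on $F_k$ and $f_k\ge\dist(\cdot,F_k)$.
\end{lemma}

\begin{proof}
Fix $k$, and let $i\in\{k,k+1\}$. Suppose that $f$ is convex, Lipschitz and affine on each $F_j$, but not affine on $[a_i,b_i]$. We claim that there are an affine function $\ell$ and $c>0$ such that
\begin{equation}\label{eq:cut}
\ell<f\ \text{ on }K_k\cup F_1\cup\dots\cup F_{i-1},\qquad \ell-f\ge c(1+|x|)\ \text{ on }F_j\text{ for all }j\ge i .
\end{equation}
Indeed, $f(w_i)$ lies strictly below the chord of $f$ over $[a_i,b_i]$. So some affine $\ell_0$ satisfies $\ell_0<f$ at $a_i$ and $b_i$, and $\ell_0>f$ at $w_i$. By \ref{C3}, $\ell=\ell_0+Nh_i$ satisfies \eqref{eq:cut} for large $N$.

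Start from $f^0=h_{k-1}^+$. This function vanishes on $K_k$ and is affine on each $F_j$. It is not affine on $[a_k,b_k]$, since $h_{k-1}(a_k)<0<h_{k-1}(b_k)$. Let $\ell$ be given by \eqref{eq:cut} for $f^0$ and $i=k$, and put $f^1=\max(f^0,\ell)$. Then $f^1$ is affine on each $F_j$. The difference $f^1-\ell$ vanishes at $b_{k+1}$ and $w_{k+1}$, and it is positive at $a_{k+1}\in F_{k-1}$. So \eqref{eq:cut} applies to $f^1$ and $i=k+1$, and it gives an affine function $\ell'$.

The convex function $u=\max(f^1,\ell')-\ell$ is affine on $K_k$ and on each $F_j$, and it vanishes on $F_k$. On $K_k$ and on all $F_j$ with $j\ne k$, it is at least $c'(1+|x|)$ for some $c'>0$. For large $N$, the function $f_k=\max(\dist(\cdot,F_k),Nu)$ therefore equals $Nu$ on $K_k$ and on every $F_j$.
\end{proof}

Since the unit sphere is compact, \eqref{eq:tail} provides a unit vector $e$ such that
\begin{equation}\label{eq:cone}
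\limsup_{R\to\infty}R\,q(\Gamma(\theta,R))=\infty\quad\text{for all }\theta>0,\qquad
\Gamma(\theta,R):=\Bigl\{z:\ |z|>R,\ \Bigl|\frac z{|z|}-e\Bigr|\le\theta\Bigr\}.
\end{equation}
The next lemma provides barriers against jumps in the direction $e$.

\begin{lemma}\label{lem:barrier}
There are an infinite set $\Kcal\subseteq\{5,6,\dots\}$, an adapted family $(g_k)_{k\in\Kcal}$, compact convex sets $A_k$, and points $p,p_k\in I$ such that, for $k\in\Kcal$:
\begin{enumerate}[label=(\roman*)]
\item $g_k\ge\dist(\cdot,A_k)$, the function $g_k$ is affine on $D_{k-1}$, and it vanishes on $F_{k-1}$ or on $F_k$;
\item $e\cdot p_k>\max_{x\in A_k}e\cdot x$, and $p_k$ is either $p$ or a vertex of $F_k$ other than $w_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta_k=\max_{x\in D_k}e\cdot x$ and $\beta=\sup_{x\in I}e\cdot x$. Since $I$ is open, $\beta_k<\beta$.

Suppose first that $\sup_k\beta_k<\beta$. Take $\Kcal=\{5,6,\dots\}$ and $p_k=p\in I$ with $e\cdot p>\sup_k\beta_k$. Put
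\[
A_k=D_{k+1},\qquad u=h_k^-+h_{k+1}^+,\qquad g_k=\max(\dist(\cdot,A_k),Nu).
\]
The function $u\geq0$ is affine on $K_k$, on $D_{k-1}$ and on each $F_j$, and it vanishes on $F_k$. On $K_k$ and on the $F_j$ with $j\ge k+2$, it is at least $c(1+|x|)$ for some $c>0$. For large $N$, we thus have $g_k=Nu$ on $K_k$, on $D_{k+1}$ and on every $F_j$.

Suppose now that $\beta_k\uparrow\beta$. Then $\Kcal=\{k\ge5:\beta_k>\beta_{k-1}\}$ is infinite. Take any $p\in I$. For $k\in\Kcal$, let $p_k$ be a vertex of $F_k$ with $e\cdot p_k=\beta_k$. It differs from $w_k$, which lies in $D_{k-1}$. Put
\[
A_k=\co\bigl(D_{k-1}\cup(K_k\cap\{x:e\cdot x\le\beta_{k-1}\})\bigr),\qquad g_k=\max(\dist(\cdot,A_k),Nh_k).
\]
Then $g_k=0$ on $A_k$, and each compact subset of $I$ lies in $A_k$ for all large $k\in\Kcal$. Since $w_k\in A_k$, property \ref{C3} gives $g_k=Nh_k$ on all $F_j$ with $j\ge k$, once $N$ is large.
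\end{proof}

\subsection{The terminal marginal}

For $k\ge3$, fix a closed ball $O_k\subseteq\interior F_k$ with centre $o_k$, radius $r_k$ and mass $m_k=\mu(O_k)>0$. For $k\ge4$ and $\varepsilon_k\in(0,1)$, let $\widehat F_k\subseteq D_k$ be obtained from $F_k$ by replacing the vertex $w_k$ with
\[
\widehat w_k=(1-\varepsilon_k)w_k+\varepsilon_ko_{k-1}.
\]
Let $V_k$ be the vertex set of $\widehat F_k$. For $k\le3$, put $\widehat F_k=F_k$.

We first fix, for $k\ge4$, constants that do not depend on the sequence $(\varepsilon_j)$.
\begin{itemize}
\item Choose $\delta_k,L_k>0$ such that, for all small $\varepsilon_k$, the barycentric coordinates of $\widehat F_k$ are at least $2\delta_k$ on $O_k$ and at most $L_k(1+\dist(\cdot,F_k))$ on $\RR^d$. Put $\eta_k=m_k\delta_k/(6L_k)$.
\item Choose $\rho_k\in(0,1/k)$ such that the open $\rho_k$-neighbourhoods $U_k$ of the $F_k$ are pairwise disjoint and $\mu(U_k\setminus\interior F_k)<\eta_k$. This is possible by \ref{C1}. Each compact subset of $I$ meets only finitely many $U_k$.
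\item Choose $R_k>0$ with $q(\{|z|>R_k\})<\delta_k$, and put $\Lambda_k=(1+\diam D_k)(1+2R_k+1/r_{k-1})$.
\item For $k\in\Kcal$, put $C_k=2\Lip(g_k)\diam D_k+1$. By Lemma~\ref{lem:barrier}(ii), we can choose $\theta_k>0$ such that, for all $y\in\RR^d$,
\begin{equation}\label{eq:theta}
e\cdot(p_k-y)\le\theta_k+2\theta_k|p_k-y|\quad\Longrightarrow\quad\dist(y,A_k)\ge\theta_k .
\end{equation}
\end{itemize}

Write $N_k=k\prod_{j=4}^k(\Lambda_j/\varepsilon_j)$. We now choose $\varepsilon_4,\varepsilon_5,\dots$ one after the other, subject to the following conditions.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} The above bounds on the barycentric coordinates hold, $\widehat F_k\subseteq U_k$, and $\mu(U_k\setminus\widehat F_k)<\eta_k$.
\item\label{E2} $2\Lip(f_i)|\widehat w_k-w_k|\le2^{-k}\rho_i\eta_i$ for the finitely many $i$ such that $f_i$ is not affine on $D_k$.
\item\label{E3} $2\Lip(g_i)|\widehat w_k-w_k|\le2^{-k}\varepsilon_i$ for all $i\in\Kcal$ with $i<k$.
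\item\label{E4} If $k\in\Kcal$, then $\frac12\theta_k\min(m_{k-1},m_k)\,q(\Gamma(\theta_k,N_k/\theta_k))>C_k\varepsilon_k$.
\end{enumerate}
Conditions \ref{E1}--\ref{E3} hold for all small $\varepsilon_k$. Once the earlier parameters are fixed, $N_k$ is a constant multiple of $1/\varepsilon_k$. By \eqref{eq:cone}, condition \ref{E4} therefore holds for arbitrarily small values of $\varepsilon_k$.

\begin{proposition}\label{prop:nu}
There is $\nu\in\Prob_1(\RR^d)$ such that $(\mu,\nu)$ is irreducible, $I_\nu=I$, and
\begin{equation}\label{eq:budgets}
\nu(U_k\setminus V_k)<\eta_k,\qquad\int f_k\,d(\nu-\mu)<\rho_k\eta_k,\qquad\int g_k\,d(\nu-\mu)<C_k\varepsilon_k .
\end{equation}
Here the first two inequalities hold for $k\ge4$, and the third for $k\in\Kcal$.
\end{proposition}

\begin{proof}
For $x\in\widehat F_j$ with $j\ge4$, let $P_x$ be the law on $V_j$ with mean $x$. For all other $x$, let $P_x=\delta_x$. By \ref{C1}, the measure $\nu^0=\int P_x\,\mu(dx)$ has a finite first moment. By \ref{E1}, it satisfies the first inequality in \eqref{eq:budgets}.

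Let $f$ be Lipschitz and affine on $F_j$. Comparing $x\in\widehat F_j$ with the point of $F_j$ that has the same barycentric coordinates, we find
\[
\int f\,dP_x-f(x)\le2\Lip(f)|\widehat w_j-w_j| .
\]
The left-hand side is zero if $f$ is affine on $D_j$. Summing over $j$ and using \ref{E2}, we obtain the second inequality for $\nu^0$. For $f=g_k$, the simplices with $j<k$ contribute nothing, the simplex $\widehat F_k$ contributes at most $(C_k-1)\varepsilon_k$, and by \ref{E3} the later ones together contribute less than $\varepsilon_k$. So the third inequality holds for $\nu^0$ as well.

Finally, apply Lemma~\ref{lem:perturb} to the kernel $P$ and the functions $f_k$, $g_k$ and $\one_{U_k\setminus V_k}$, with tolerances small enough to preserve these strict inequalities.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:nonexist} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:nonexist}]
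Take $\nu$ from Proposition~\ref{prop:nu}. If $\supp\mu$ is compact, then $I$ is bounded and $\supp\nu$ is compact. Suppose that a $q$-Bass martingale from $\mu$ to $\nu$ exists, and normalize it so that $\psi\ge0$. The function $\psi$ is finite on $I$, hence bounded on compact subsets of $I$.

Let $f$ be convex and Lipschitz. Then $\EE[f(M_1)\mid X]\ge f(M_0)$. For every event $A\in\sigma(X)$ on which $f(M_0)=0$, it follows that
\begin{equation}\label{eq:gap}
\EE[f(M_1);A]\le\int f\,d(\nu-\mu).
\end{equation}

\noindent\emph{Step 1: every vertex is used.}
For $k\ge4$, set
\[
\Theta_k=\EE\bigl[(1+\dist(M_1,F_k))\one_{\{M_1\notin V_k\}}\bigm|X\bigr],\qquad E_k=\{M_0\in O_k,\ \Theta_k\le\delta_k/L_k\}.
\]
The variable inside the conditional expectation is at most $\one_{U_k\setminus V_k}(M_1)+2f_k(M_1)/\rho_k$. By \eqref{eq:budgets} and \eqref{eq:gap}, $\EE[\Theta_k;M_0\in O_k]\le3\eta_k$. Markov's inequality gives $\PP(E_k)\ge m_k/2$.

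Let $\ell_y$ be the barycentric coordinate of a vertex $y\in V_k$. On $E_k$ we have, a.s.,
\[
2\delta_k\le\ell_y(M_0)=\EE[\ell_y(M_1)\mid X]\le\PP(M_1=y\mid X)+L_k\Theta_k .
\]
Hence $q(\{z:\nabla v(X+z)=y\})\ge\delta_k$. By the choice of $R_k$, a.s.\ on $E_k$,
\begin{equation}\label{eq:used}
\text{for each $y\in V_k$ there is $z_y$ with $|z_y|\le R_k$ and $X+z_y\in\partial\psi(y)$.}
\end{equation}

\noindent\emph{Step 2: growth of the potential.}
Let $\widehat D_k=\co(\widehat F_1\cup\dots\cup\widehat F_k)$. Let $B_3\ge1$ be an upper bound for $\psi$ on $D_3\cup\{p\}$, and put $B_k=\Lambda_kB_{k-1}/\varepsilon_k\geq B_{k-1}$. We show by induction that, for $k\ge4$,
\begin{equation}\label{eq:growth}
\psi\le B_k\ \text{ on }\widehat D_k,\qquad|X|\le B_k\ \text{ a.s.\ on }E_k .
\end{equation}
The vertices $a_k$ and $b_k$ have not been moved, so $w_k\in\widehat D_{k-1}$. Also $O_{k-1}\subseteq\widehat F_{k-1}$. Thus $\widehat D_{k-1}$ contains $(1-\varepsilon_k)w_k+\varepsilon_kO_{k-1}$, which is the ball of radius $\varepsilon_kr_{k-1}$ around $\widehat w_k$. On this ball, $0\le\psi\le B_{k-1}$. Every element of $\partial\psi(\widehat w_k)$ therefore has norm at most $B_{k-1}/(\varepsilon_kr_{k-1})$. By \eqref{eq:used},
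\[
|X|\le R_k+B_{k-1}/(\varepsilon_kr_{k-1})\le B_k\qquad\text{a.s.\ on }E_k .
\]
Since $\PP(E_k)>0$, we may use \eqref{eq:used} once more, at a single outcome in $E_k$. For every $y\in V_k$, it gives
\[
\psi(y)\le\psi(\widehat w_k)+(X+z_y)\cdot(y-\widehat w_k)\le B_{k-1}+\Bigl(2R_k+\frac{B_{k-1}}{\varepsilon_kr_{k-1}}\Bigr)\diam D_k\le B_k .
\]
By convexity, \eqref{eq:growth} follows.

\medskip
\noindent\emph{Step 3: large values of $Q$.}
Take $k\in\Kcal$ with $k\ge B_3$, so that $B_k\le N_k$. Let $j\in\{k-1,k\}$ be such that $g_k=0$ on $F_j$. By \eqref{eq:growth} and Lemma~\ref{lem:barrier}(ii), we have $\psi(p_k)\le N_k$, and $|X|\le N_k$ on $E_j$. On the event $E_j\cap\{Q\in\Gamma(\theta_k,N_k/\theta_k)\}$, the vector $\xi=(X+Q)/|Q|$ satisfies
\[
|\xi-e|\le2\theta_k,\qquad\xi\cdot(p_k-M_1)\le\psi(p_k)/|Q|\le\theta_k,
\]
where the second bound comes from \eqref{eq:subgrad}. By \eqref{eq:theta}, $g_k(M_1)\ge\theta_k$ on this event. Now use \eqref{eq:gap}, the inequality $g_k\ge0$, the independence of $X$ and $Q$, and \ref{E4}:
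\[
\int g_k\,d(\nu-\mu)\ \ge\ \theta_k\,\PP(E_j)\,q(\Gamma(\theta_k,N_k/\theta_k))\ >\ C_k\varepsilon_k .
\]
This contradicts \eqref{eq:budgets}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{thm:nonexist}. Assume (i), and let $(\mu,\nu)$ be irreducible. By Theorem~\ref{thm:exist}, it suffices to show that $\supp\mu\subseteq I_\nu$.

The support of $\mu$ lies in the closure of $I_\nu$, because $\Mart(\mu,\nu)\ne\emptyset$. Suppose that $x\in\supp\mu\setminus I_\nu$. Then some $u\in\RR^d$ satisfies $u\cdot y<u\cdot x$ for all $y\in I_\nu$. Put $A=\{y:u\cdot y=u\cdot x\}$ and $B=\{y:u\cdot y<u\cdot x\}$. We have $\mu(A)>0$, since $\mu$ is anchored, and $\nu(B)>0$. As $\nu(A\cup B)=1$, no martingale coupling charges $A\times B$. This contradicts irreducibility.
\end{proof}

\appendix
\section{Auxiliary results}

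\begin{lemma}\label{lem:injective}
Every $q$-Bass martingale has a representation \eqref{eq:bass} in which $q\star\nabla v$ is injective on a set of full $\alpha$-measure.
\end{lemma}

\begin{proof}
Start from any representation. Let $G$ be the Borel set of $x$ for which $\nabla v(x+Q)$ exists a.s.\ and is integrable, and put $S=q\star\nabla v$ on $G$. Let $x,x'\in G$ with $S(x)=S(x')$. The variable
\[
(x-x')\cdot\bigl(\nabla v(x+Q)-\nabla v(x'+Q)\bigr)
\]
is non-negative with mean zero, so it vanishes a.s. It is the sum of the gaps in the two subgradient inequalities between $x+Q$ and $x'+Q$. Both are therefore equalities, whence $\nabla v(x+Q)=\nabla v(x'+Q)$ a.s.

By measurable selection, there is a Borel map $\sigma:\RR^d\to G$ with $S(\sigma(m))=m$ for $\mu$-a.e.\ $m$. Replacing $X$ by $\sigma(M_0)$ changes neither $M_0$ nor $M_1$. The new Bass measure is carried by $\{x\in G:\sigma(S(x))=x\}$, and $S$ is injective on this set.
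\end{proof}

\begin{lemma}[Irreducible perturbation]\label{lem:perturb}
Let $I$ be $\RR^d$ or an open simplex, and let $\mu\in\Prob_1(\RR^d)$ with $\mu(I)=1$. Let $(P_x)$ be a martingale kernel with $\nu^0=\int P_x\,\mu(dx)\in\Prob_1(\RR^d)$. Assume that, for each compact $K\subseteq I$, the measures $P_x$, $x\in K$, are carried by a common compact subset of $I$. Let $(\varphi_i)$ be countably many Borel functions of at most linear growth such that, on each compact convex subset of $I$, all but finitely many are affine. Then, for any $\tau_i>0$, there is $\nu\in\Prob_1(\RR^d)$ such that $(\mu,\nu)$ is irreducible, $I_\nu=I$, and $|\int\varphi_i\,d(\nu-\nu^0)|\le\tau_i$ for all $i$.
\end{lemma}

\begin{proof}
Exhaust $I$ by compact simplices $S_n\subseteq\interior S_{n+1}$, $n\geq1$. Let $\kappa$ be a probability measure equivalent to the sum of $\nu^0$ and the counting measure on all their vertices. Let $\kappa_n$ be $\kappa$ conditioned on $S_n$, and let $y_n$ be its mean. Choose $c_n\in(0,1)$ such that $x'=(x-c_ny_n)/(1-c_n)$ lies in $S_{n+1}$ for all $x\in S_n$. For $x\in S_n$, put $P^n_x=c_n\kappa_n+(1-c_n)\beta_{x'}$, where $\beta_{x'}$ is the law on the vertices of $S_{n+1}$ with mean $x'$. For $x\notin S_n$, put $P^n_x=P_x$. Each $P^n$ is a martingale kernel.

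The signed measure $\sigma_n=\int(P_x^n-P_x)\,\mu(dx)$ has compact support in $I$ and annihilates affine functions. So $\int\varphi_i\,d\sigma_n=0$ for all but finitely many $i$. We can thus choose $\omega_n\in(0,2^{-n}]$ with
\[
\omega_n\int|y|\,|\sigma_n|(dy)\le2^{-n},\qquad\omega_n\Bigl|\int\varphi_i\,d\sigma_n\Bigr|\le2^{-n}\tau_i\quad\text{for all }i .
\]
The martingale kernel $\bar P=(1-\sum_n\omega_n)P+\sum_n\omega_nP^n$ sends $\mu$ to $\nu=\nu^0+\sum_n\omega_n\sigma_n\in\Prob_1(\RR^d)$, which satisfies the required bounds. Moreover, $\nu\ll\kappa\ll\bar P_x$ for every $x\in I$. Hence the coupling $\mu(dx)\bar P_x(dy)$ charges every $A\times B$ with $\mu(A)>0$ and $\nu(B)>0$. Finally, $\nu$ is carried by $I$ and charges the vertices of every $S_n$, so $I_\nu=I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM26a} B.~Acciaio and A.~Marini. Existence of $q$-Bass martingales in the semidiscrete setting. arXiv:2607.15872, 2026.

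\bibitem{AM26b} B.~Acciaio and A.~Marini. Fixed points for the $q$-Bass martingale: existence, stability, and convergence. arXiv:2609.07351, 2026.

\bibitem{BBHK20} J.~Backhoff-Veraguas, M.~Beiglb\"ock, M.~Huesmann and S.~K\"allblad. Martingale Benamou--Brenier: a probabilistic perspective. \emph{Ann. Probab.} 48 (2020), 2258--2289.

\bibitem{BBST23} J.~Backhoff-Veraguas, M.~Beiglb\"ock, W.~Schachermayer and B.~Tschiderer. Existence of Bass martingales and the martingale Benamou--Brenier problem in $\RR^d$. arXiv:2306.11019.

\bibitem{Ba83} R.~F.~Bass. Skorokhod imbedding via stochastic integrals. In \emph{S\'eminaire de Probabilit\'es XVII}, Lecture Notes in Math. 986, Springer, 1983, 221--224.

\bibitem{BHP26} M.~Beiglb\"ock, M.~Hasenbichler and G.~Pammer. Bass martingales need not stretch. arXiv:2611.06758, 2026.

\bibitem{Er26} E.~Ercan. Vector balancing in convex order. arXiv:2609.38228, 2026.

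\bibitem{HJLOP26} M.~Hasenbichler, B.~Joseph, G.~Loeper, J.~Ob{\l}\'oj and G.~Pammer. The martingale Sinkhorn algorithm. Preprint, 2026.

\bibitem{Ma26} A.~Marini. $q_x$-Bass martingales: optimality, existence and convergence. arXiv:2610.20920, 2026.

\bibitem{Mc95} R.~J.~McCann. Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Math. J.} 80 (1995), 309--323.

\bibitem{Ro70} R.~T.~Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Ts24} B.~Tschiderer. $q$-Bass martingales. arXiv:2402.05669, 2024.

\end{thebibliography}

\end{document}
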